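\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newenvironment{proof}{\begin{IEEEproof}}{\end{IEEEproof}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}

\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\hv{\boldsymbol{h}}
\def\sv{\boldsymbol{s}}
\def\wv{\boldsymbol{w}}
\def\xv{\boldsymbol{x}}
\def\yv{\boldsymbol{y}}
\def\zv{\boldsymbol{z}}
\def\Hm{\mathbf{H}}
\def\Vm{\mathbf{V}}
\def\Em{\mathbf{E}}
\def\Id{\mathbf{I}}
\def\ent{\mathsf{h}}

\begin{document}
\sloppy

\title{A Simple Proof of Near-Optimality for\\ Feedback-Aided Coded Caching with Small Caches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang and Elia determined, within a factor of 4, the optimal delivery time of the $K$-user MISO broadcast channel with delayed and imperfect current channel knowledge, when the caches together are no larger than the library. We give a short, self-contained proof of their theorem. One backward-decoded recursion replaces the Q-MAT transmission scheme, the lower bound rests on an entropy comparison proved by Jensen's inequality, and the gap follows by averaging two inequalities. The same proof shows that the gap is less than 2, and that it tends to 1 as $K$ grows.
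\end{abstract}

\section{Introduction\label{sec:intro}}

Coded caching \cite{MN} turns individual requests into messages that are common to groups of users. Such messages can be delivered efficiently with delayed channel state information at the transmitter (CSIT) by the Maddah-Ali--Tse (MAT) scheme \cite{MAT}, while current CSIT supports private messages through zero-forcing (ZF). Zhang and Elia \cite[Theorem~1]{ZE} combined the three techniques for small caches, and showed that the resulting delivery time is less than four times the optimum.

Their proof imports the Q-MAT scheme of \cite{QMAT}, which runs MAT and ZF together using auxiliary symbols and a specially designed two-step quantizer. It also imports a second caching scheme and a lower bound from \cite{ZE2}. The gap is then bounded through derivative and numerical estimates, with separate cases for small and large $K$ and for different CSIT qualities.

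Our purpose is to prove the whole theorem directly. We use only basic information inequalities, the ergodic theorem and the Gilbert--Varshamov bound. There are three simplifications.
\begin{itemize}
\item The transmitter rounds the interference seen by a user and places it on top of that user's next signal. Decoding backwards then takes only subtraction and rounding.
\item The output entropies of different users are compared through a single functional of the input law.
\item The requests in the lower bound are chosen greedily. The resulting bound is tight enough to need no optimization and no numerical estimate.
\end{itemize}

\subsection{The $K$-user MISO BC with small caches and mixed CSIT}
In the multiple-input single-output broadcast channel (MISO BC), a transmitter with $K\geq2$ antennas serves $K$ single-antenna users. It holds $N\geq K$ independent, uniformly distributed files $W_1,\dots,W_N$ of $f$ bits each. In the placement phase, user $k$ stores a function $Z_k$ of the library, of at most $Mf$ bits. In the delivery phase, the requests $R_1,\dots,R_K$ are announced and user $k$ must recover $W_{R_k}$. Throughout,
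\[
\gamma:=M/N,\qquad \Gamma:=K\gamma\leq1 .
\]

\paragraph{Channel model}
At channel use $t$, user $k$ observes
\[
y_{k,t}=\hv_{k,t}^T\xv_t+z_{k,t},
\]
where $\E\|\xv_t\|^2\leq P$ and the noise is i.i.d.\ $\mathcal{CN}(0,1)$. We write $\Hm_t$ for the matrix with rows $\hv_{k,t}^T$.

\paragraph{Feedback model}
The channel is the sum $\Hm_t=\hat\Hm_t+\tilde\Hm_t$ of an estimate and an error. The entries of the error have variance $\sigma^2=P^{-\alpha+o(1)}$, where $\alpha\in[0,1]$ is the CSIT quality. Call $\Omega_t:=(\hat\Hm_t,\Hm_t)$ the state. When it forms $\xv_t$, the transmitter knows $\hat\Hm_t$ and all earlier states. The users know all states by the time they decode.

\subsection{Performance measure, notation and assumptions}

\subsubsection{Performance measure}
Time is counted in units of $f/\log P$ channel uses. A duration $T$ is \emph{achievable} if, for every $\epsilon>0$ and all large $P$, there are schemes with $f\to\infty$ that take $n\leq(T+\epsilon)f/\log P$ channel uses and whose error probability vanishes for every request vector. The infimum of the achievable durations is $T^*$.

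\subsubsection{Notation}
Logarithms are in base 2, $[k]:=\{1,\dots,k\}$, and $H_k:=\sum_{i=1}^k1/i$, with $H_0=0$. For $S\subseteq[K]$, $\bar S$ is its complement and $\mathbf 1_S$ is its indicator vector. A subscript $[k]$ collects the variables of the first $k$ users, and a superscript $t$ collects those of the first $t$ channel uses. Differential entropy is $\ent(\cdot)$. The maximum norm and its induced matrix norm are both written $\|\cdot\|_\infty$. We write $\mathcal Q(\rho)$ for the set of Gaussian integers of modulus at most $\rho$, and $\lfloor u\rceil$ for a Gaussian integer nearest to $u$. Since $0$ is a candidate, $|\lfloor u\rceil|\leq2|u|$. We ignore the rounding of subfile sizes, which affects a bounded number of bits.

\subsubsection{Assumptions}
We use the standard mixed-CSIT model (cf.~\cite{KYG,QMAT,ZE2}). The library, the noise and the state process are independent. The state process is stationary and ergodic. The law of $\Hm_t$ does not depend on $P$ and has a finite second moment. The $K^2$ entries of $\tilde\Hm_t$ are i.i.d.\ $\mathcal{CN}(0,\sigma^2)$ and independent of $(\hat\Hm_t,\Omega^{t-1})$.\footnote{Independence of the errors across users is explicit in \cite{KYG} and implicit in \cite{ZE}. Some condition of this kind is needed: if all users had the same error vector, ZF would leave them all with the same interference, which one multicast would remove.} In particular, $\Hm_t$ has a density.

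\subsection{Prior work}
On the achievability side, we keep the placement of \cite{MN}, the choice of redundancy and the file splitting of \cite{ZE,ZE2}, and the phase schedule of \cite{MAT}. The rates in Lemma~\ref{lem:delivery} are those of Q-MAT \cite{QMAT}, which already forwards quantized interference to the user who suffered it. Interference quantization for mixed CSIT appears in \cite{YKGY}, and it is combined with backward decoding for two users in \cite{YYGK,CE}. A different $K$-user scheme, for delayed CSIT alone, is given in \cite{HYP}. Our contribution here is the recursion \eqref{eq:w}--\eqref{eq:a}, which makes backward decoding work inside each MAT phase.

On the converse side, the chain of enhanced users with weights $1/k$ comes from \cite{MAT,KYG}, and such chains are used with caches in \cite{ZE2,GKY}. The cache estimate $kM/(N-k+1)$ appears for the error-free shared link in \cite{WSW}, where it is obtained by averaging over requests; see also \cite{YMA}. Inequalities like Lemma~\ref{lem:entropy} are known, through extremal inequalities \cite{YKGY} or aligned image sets \cite{DJ}. Our proof adapts Kaufman's energy method for projections \cite{Kau}, and is related to the pairwise-distance entropy bounds of \cite{KT}. Finally, a factor of 2 was announced in the early report \cite{RR}, whereas the papers \cite{ZE,ZE2} that grew out of it state a factor of 4 for general $K$.

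\section{Main results\label{sec:main}}

Define the thresholds
\[
\alpha_{b,\eta}:=\frac{\eta-\Gamma}{\Gamma(H_K-H_\eta-1)+\eta},\qquad \eta=1,\dots,K-1 .
\]
We use them only through the equivalence
\begin{equation}\label{eq:threshold}
\alpha\geq\alpha_{b,\eta}\iff(1-\alpha)(\eta-\Gamma)\leq\alpha\Gamma(H_K-H_\eta),
\end{equation}
which also shows that they are nondecreasing in $\eta$. The following is \cite[Theorem~1]{ZE}, with 2 in place of 4.

\begin{theorem}\label{thm:main}
Let $N\geq K$ and $\Gamma\leq1$. The duration
\begin{equation}\label{eq:T}
T=\begin{cases}
\dfrac{H_K-\Gamma}{1-\alpha+\alpha H_K}, & 0\leq\alpha<\alpha_{b,1},\\[3mm]
\dfrac{(K-\Gamma)(H_K-H_\eta)}{(K-\eta)+\alpha(\eta+K(H_K-H_\eta-1))}, & \alpha_{b,\eta}\leq\alpha<\alpha_{b,\eta+1},\quad 1\leq\eta\leq K-2,\\[3mm]
1-\gamma, & \alpha_{b,K-1}\leq\alpha\leq1
\end{cases}
\end{equation}
is achievable, and $T/T^*<2$ for all $\alpha$ and $K$. Moreover, $T=T^*$ whenever $\alpha\geq\alpha_{b,K-1}=\frac{K-1-\Gamma}{(K-1)(1-\gamma)}$.
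\end{theorem}
\begin{proof}
Section~\ref{sec:scheme} proves achievability. Section~\ref{sec:gap} proves the two statements about $T^*$.
\end{proof}

For $\Gamma\leq1$, the same estimates improve the large-$K$ factor of 2 in \cite[Theorem~2]{ZE}.

\begin{corollary}\label{cor:large}
If $K\geq4$, then $T/T^*<H_K/(H_K-2)$. Hence $T/T^*\to1$ as $K\to\infty$, uniformly in $N\geq K$, $\Gamma\leq1$ and $\alpha$.
\end{corollary}
\begin{proof}
See the end of Section~\ref{sec:gap}.
\end{proof}

\section{Cache-aided delivery with backward decoding\label{sec:scheme}}

The channel enters the scheme only through the following lemma, which is proved in Section~\ref{sec:transmission}.

\begin{lemma}\label{lem:delivery}
Let $\eta\in\{0,\dots,K-1\}$ and $\theta\geq0$. In duration $\tau=\theta(H_K-H_\eta)$, the transmitter can deliver a common message of $(1-\alpha)\theta f/\binom K\eta$ bits to each set of $\eta+1$ users, together with a private message of $\alpha\tau f$ bits to each user. The error probability vanishes uniformly over the values of the messages.
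\end{lemma}

\subsection{Placement phase}
Take $\eta=1$ in the first line of \eqref{eq:T}, the indicated $\eta$ in the second, and $\eta=K-1$ in the third. Split a fraction $\Gamma/\eta$ of each file $W_i$ into equal subfiles $W_{i,J}$, indexed by the $\eta$-subsets $J$ of $[K]$. User $k$ stores $W_{i,J}$ if $k\in J$. It thus holds a fraction $(\Gamma/\eta)(\eta/K)=\gamma$ of each file.

\subsection{Delivery phase}
Suppose that $(1-\alpha)\theta\leq\Gamma/\eta$. In Lemma~\ref{lem:delivery}, let the common message of a set $S$ consist of the first $(1-\alpha)\theta f/\binom K\eta$ bits of
\[
\bigoplus_{k\in S}W_{R_k,S\setminus\{k\}} ,
\]
and fill the private messages with other bits that the users are missing. Each user belongs to $\binom{K-1}{\eta}$ sets $S$, and has cached every summand except its own. It therefore gains a fraction
\begin{equation}\label{eq:gain}
\theta\big[(1-\alpha)(1-\eta/K)+\alpha(H_K-H_\eta)\big]
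\end{equation}
of its file.

\paragraph{The case $\alpha\geq\alpha_{b,1}$}
Choose $\theta$ so that \eqref{eq:gain} equals $1-\gamma$. The requirement $(1-\alpha)\theta\leq\Gamma/\eta$ then rearranges to the inequality in \eqref{eq:threshold}, which holds for our $\eta$. The duration is
\begin{equation}\label{eq:Teta}
\theta(H_K-H_\eta)=\frac{(K-\Gamma)(H_K-H_\eta)}{(1-\alpha)(K-\eta)+\alpha K(H_K-H_\eta)} .
\end{equation}
This is the second line of \eqref{eq:T}, and for $\eta=K-1$ it is the third.

\paragraph{The case $\alpha<\alpha_{b,1}$}
Choose $\theta=\Gamma/(1-\alpha)$. In duration $\tau=\Gamma(H_K-1)/(1-\alpha)$, each user obtains all its subfiles and a further fraction $\alpha\tau$ of its file, where $\alpha\tau<1-\Gamma$ by \eqref{eq:threshold}. Send the rest by Lemma~\ref{lem:delivery} with $\eta=0$, which gives each user $(1-\alpha+\alpha H_K)f/H_K$ bits per unit of time. The total duration is
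\[
\tau+\frac{H_K(1-\Gamma-\alpha\tau)}{1-\alpha+\alpha H_K}=\frac{H_K-\Gamma}{1-\alpha+\alpha H_K}.
\]

\subsection{Transmission: proof of Lemma~\ref{lem:delivery}\label{sec:transmission}}
We build a \emph{round} of $n_0$ channel uses, with $n_0$ independent of $P$, that is decoded without error when all its channel uses are good in the sense below. An outer code then handles the other rounds. Throughout, $P$ is large.

\paragraph{Good channel uses}
Use the ZF precoder $\Vm_t=\hat\Hm_t^{-1}$, except that $\Vm_t=\Id$ if $\alpha=0$ or $\hat\Hm_t$ is singular. Write $\Hm_t\Vm_t=\Id+\Em_t$. Let $\lambda:=(1+\sigma P^{\alpha/2})\log P$, so that $\lambda\to\infty$ and $\lambda=P^{o(1)}$. Powers of $\lambda$ will serve as safety margins. Call channel use $t$ \emph{good} if
\begin{equation}\label{eq:good1}
\|\Vm_t\|_\infty\leq\lambda,\qquad\|\zv_t\|_\infty\leq\lambda,\qquad\|\Em_t\|_\infty\leq\lambda P^{-\alpha/2},
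\end{equation}
and if, for all $k\in S\subseteq[K]$ and all $\wv\in\C^K$ that are constant on $S$,
\begin{equation}\label{eq:good2}
\|\wv\|_\infty\leq\lambda\max_{i\in\{k\}\cup\bar S}\big|((\Id+\Em_t)\wv)_i\big| .
\end{equation}

The probability $p$ that a channel use is not good tends to $0$ as $P\to\infty$. For $\alpha>0$, the matrix $\Hm_t$ is almost surely invertible and $\sigma\to0$. So $\Vm_t$ is bounded in probability, and $\Em_t=\tilde\Hm_t\Vm_t$ with probability tending to 1. This gives \eqref{eq:good1}, and \eqref{eq:good2} follows from $\|\Em_t\|_\infty\leq1/2$. For $\alpha=0$, the matrix $\Id+\Em_t=\Hm_t$ has a fixed law with a density. Keeping its rows in $\{k\}\cup\bar S$ and adding together its columns in $S$ yields an almost surely invertible square matrix. Both conditions then hold with probability tending to 1, because $\lambda\to\infty$.

\paragraph{One block}
Set $A:=P^{(1-\alpha)/2}\lambda^{-5n_0}$ and $B:=\lceil P^{\alpha/2}\rceil$. A \emph{common symbol} is an element of $\mathcal Q(A)$, and carries $(1-\alpha-o(1))\log P$ bits. A \emph{private symbol} is an element of $\mathcal Q(P^{\alpha/2}\lambda^{-5})$, and carries $(\alpha-o(1))\log P$ bits. A private symbol $s$ satisfies $|s|<B/2$, so for any Gaussian integer $u$, the sum $Bu+s$ determines both $u$ and $s$.

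A \emph{block} for a nonempty set $S$ consists of channel uses $t=1,\dots,r$, with $r\leq n_0$. Channel use $t$ carries a vector $\sv_t$ of private symbols, one per user. It also carries $K-|S|+1$ common symbols for $S$, denoted $m_{0,t}$ and $m_{\ell,t}$, $\ell\in\bar S$. Starting from $a_{\ell,0}=0$, the transmitter sends
\begin{equation}\label{eq:w}
\xv_t=\lambda^3\Vm_t(\wv_t+\sv_t),\qquad
w_{i,t}=\begin{cases}Bm_{0,t},&i\in S,\\ Ba_{i,t-1}+m_{i,t},&i\in\bar S.\end{cases}
\end{equation}
It then uses its delayed CSIT to compute the \emph{labels}
\begin{equation}\label{eq:a}
a_{\ell,t}=\big\lfloor\lambda^3\big(m_{\ell,t}+(\Em_t\wv_t)_\ell\big)\big\rceil,\qquad\ell\in\bar S .
\end{equation}
For user $\ell$, the label describes the interference at time $t$. For the users in $S$, it is one more equation in their common symbols.

Suppose that all the channel uses are good. Then $|a_{\ell,t}|\leq\lambda^{5t}A$ by induction: the bound at $t-1$ gives $\|\wv_t\|_\infty\leq4P^{\alpha/2}\lambda^{5t-5}A$, and hence $|a_{\ell,t}|\leq2\lambda^3(A+4\lambda^{5t-4}A)\leq\lambda^{5t}A$. So every label lies in $\mathcal Q(P^{(1-\alpha)/2})$ and can be written with $(1-\alpha)\log P+O(1)$ bits. Also $\|\xv_t\|_\infty\leq5\sqrt P/\lambda$, so the power constraint holds. Since $\lambda^3\|\Em_t\sv_t\|_\infty\leq1$, the users receive
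\begin{equation}\label{eq:y}
\yv_t=\lambda^3\big((\Id+\Em_t)\wv_t+\sv_t\big)+O(\lambda).
\end{equation}
The block has two decoding properties.

\emph{(D1) A user $\ell\notin S$ that knows its last label $a_{\ell,r}$ recovers all its labels and private symbols.} By \eqref{eq:w}--\eqref{eq:y},
\[
\lambda^{-3}(y_{\ell,t}-a_{\ell,t})=Ba_{\ell,t-1}+s_{\ell,t}+O(\lambda^{-2}).
\]
Rounding gives $a_{\ell,t-1}$ and $s_{\ell,t}$. The user does this for $t=r,r-1,\dots,1$.

\emph{(D2) A user $k\in S$ that knows all the labels recovers all the common symbols and its own private symbols.} The Gaussian-integer vector $\wv':=\wv_t+s_{k,t}\mathbf 1_S$ is constant on $S$. Up to $O(\lambda)$, entry $k$ of $\lambda^3(\Id+\Em_t)\wv'$ equals $y_{k,t}$, and entry $\ell\in\bar S$ equals $\lambda^3Ba_{\ell,t-1}+a_{\ell,t}$. By \eqref{eq:good2}, these known values determine $\wv'$ up to $O(1/\lambda)$, and therefore exactly. Its entries $Bm_{0,t}+s_{k,t}$ and $Ba_{\ell,t-1}+m_{\ell,t}$ give the symbols.

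\paragraph{One round}
A round has phases $j=\eta+1,\dots,K$. Phase $j$ contains one block of length $r_j$ for each set of $j$ users. The private symbols always carry fresh data, and so do the common symbols of the first phase.

For $\eta<j<K$, a set $S'$ of $j+1$ users has $j+1$ label sequences associated with it in phase $j$: for each $\ell\in S'$, the labels of user $\ell$ in the block for $S'\setminus\{\ell\}$. List them as bit strings. In phase $j+1$, the common symbols for $S'$ carry the $j$ XORs of consecutive strings in this list, and the last label of each string. This amounts to $jr_j+j+1$ labels. If $\alpha<1$, they fit when $r_{j+1}$ is the least integer with
\begin{equation}\label{eq:r}
(K-j)r_{j+1}>jr_j+j+1 .
\end{equation}
If $\alpha=1$, all common symbols and labels are zero, and we use the same lengths with nothing to forward.

The phases are decoded in reverse order. Phase $K$ has no labels, so (D2) decodes it. Suppose that phase $j+1$ has been decoded. Each $\ell\in S'$ reads its last label, and by (D1) obtains its string and its private symbols in the block for $S'\setminus\{\ell\}$. The XORs then give it the other $j$ strings. Thus, for $|S|=j$, a user in $S$ learns all the labels of the block for $S$ from the sets $S\cup\{\ell\}$, $\ell\notin S$. Now (D2) completes phase $j$.

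To count, fix a large integer $\nu$ and let $r_{\eta+1}=\lceil\nu/((\eta+1)\binom K{\eta+1})\rceil$. Since $(K-j)\binom Kj=(j+1)\binom K{j+1}$, the rule \eqref{eq:r} gives $r_j=\nu/(j\binom Kj)+O(1)$, with constants depending only on $K$. Hence
\begin{equation}\label{eq:count}
n_0=\sum_{j=\eta+1}^K\binom Kj r_j=\nu(H_K-H_\eta)+O(1),\qquad (K-\eta)r_{\eta+1}=\nu\Big/\binom K\eta+O(1).
\end{equation}
The first quantity is the number of private symbols per user. The second is the number of fresh common symbols per set of $\eta+1$ users.

\paragraph{Outer code}
Run $L$ rounds. The transmitter replaces by zero any label outside $\mathcal Q(P^{(1-\alpha)/2})$ and any input with $\|\xv_t\|^2>P$. This affects only rounds that contain a channel use that is not good. By the ergodic theorem, there are at most $2n_0pL$ such rounds, with probability tending to 1 as $L\to\infty$. This event does not depend on the messages.

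By the Gilbert--Varshamov bound, an alphabet of size $q$ admits a code of length $L$ with minimum distance greater than $\delta L$ and at least $q^{(1-\delta)L}2^{-L}$ codewords. Encode each message across the rounds with such a code, taking $\delta=4n_0p$. This corrects all the affected rounds at a cost of $o(\log P)$ bits per round. Letting $L$, then $P$, then $\nu$ tend to infinity, the rates given by \eqref{eq:count} approach those of Lemma~\ref{lem:delivery}. \hfill\IEEEQED

\section{Bounding the gap to optimal\label{sec:gap}}

The lower bound uses one fact about a single channel use.

\begin{lemma}\label{lem:entropy}
Let $\E\|\xv\|^2\leq P$, let the random variable $U$ include $\hat\Hm$, and let $(\tilde\Hm,\zv)$ be independent of $(\xv,U)$. Put $g_k(U):=\frac1k\ent(y_{[k]}\mid U,\Hm)$. Then $g_k(U)\geq0$ for all $k$, and
\[
g_1(U)\leq(1+o(1))\log P,\qquad g_k(U)-g_{k-1}(U)\leq\frac{\alpha+o(1)}{k}\log P\quad(2\leq k\leq K),
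\]
where the $o(1)$ terms are uniform over the choice of $(\xv,U)$.
\end{lemma}
\begin{proof}
See the Appendix.
\end{proof}

\subsection{The lower bound}
Let $T_0:=H_K-\Gamma$ and $T_1:=1-\gamma$. These are the values of $T$ at $\alpha=0$ and $\alpha=1$.

\begin{lemma}\label{lem:lower}
We have $T^*\geq T_1$ and $(1-\alpha+\alpha H_K)T^*>T_0-T_1$.
\end{lemma}
\begin{proof}
Fix any scheme. Choose distinct requests $R_1,\dots,R_K$ in turn, so that each minimizes
\[
c_k:=\tfrac1f\,I(W_{R_k};Z_{[k]}\mid W_{R_1},\dots,W_{R_{k-1}}).
\]
The $N-k+1$ candidate files are independent, so their mutual informations add up to at most $kMf$, the size of $Z_{[k]}$. Since $N\geq K$,
\[
c_k\leq\frac{kM}{N-k+1}\leq\frac{k\Gamma}{K-k+1}.
\]
In particular $c_1\leq\gamma$. Adding $(K-k+1)c_k\leq k\Gamma$ to the trivial bound $kc_k\leq k$ gives $c_k/k\leq(1+\Gamma)/(K+1)$. Therefore
\begin{equation}\label{eq:cache}
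\sum_{k=1}^K\frac{1-c_k}{k}\geq H_K-\frac{K(1+\Gamma)}{K+1}=T_0-\frac K{K+1}T_1 .
\end{equation}

Let $C_k:=(Z_{[k]},W_{R_1},\dots,W_{R_k})$ and $U_{k,t}:=(C_k,y_{[k]}^{t-1},\Omega^{t-1},\hat\Hm_t)$. Given $\Omega^{t-1}$, the state $\Omega_t$ is independent of the library and the past outputs. Fano's inequality and the chain rule thus give
\begin{align*}
(1-c_k)f-o(f)&\leq I(W_{R_k};y_{[k]}^n,\Omega^n\mid C_{k-1},Z_k)\\
&=\sum_{t=1}^n I(W_{R_k};y_{[k],t}\mid C_{k-1},Z_k,y_{[k]}^{t-1},\Omega^t)\\
&\leq k\sum_{t=1}^n\big[g_k(U_{k-1,t})-g_k(U_{k,t})\big].
\end{align*}
Here $g_k$ refers to channel use $t$, and the last step drops $Z_k$ and $y_k^{t-1}$ from the conditioning of the first entropy. Divide by $k$ and sum over $k\leq\kappa$, for any $\kappa\in[K]$. Channel use $t$ contributes
\[
g_1(U_{0,t})+\sum_{k=2}^\kappa\big[g_k(U_{k-1,t})-g_{k-1}(U_{k-1,t})\big]-g_\kappa(U_{\kappa,t}).
\]
Lemma~\ref{lem:entropy} bounds each term, so
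\[
f\sum_{k=1}^\kappa\frac{1-c_k}k-o(f)\leq(1-\alpha+\alpha H_\kappa+o(1))\,n\log P .
\]
Let $f\to\infty$ and then $P\to\infty$. The choice $\kappa=1$, with $c_1\leq\gamma$, gives the first claim. The choice $\kappa=K$, with \eqref{eq:cache}, gives the second.
\end{proof}

The bound $T^*\geq T_1$ shows that $T$ is optimal for $\alpha\geq\alpha_{b,K-1}$.

\subsection{Gap for all $\alpha$ and $K$}
The duration in \eqref{eq:T} satisfies
\begin{equation}\label{eq:chord}
\frac1T\geq\frac{1-\alpha}{T_0}+\frac\alpha{T_1}.
\end{equation}
For the first line of \eqref{eq:T}, this follows from $T_0\leq H_KT_1$, which holds because $H_K\leq K$. For the other two lines, it follows from \eqref{eq:Teta} and
\[
\frac{H_K-H_\eta}{K-\eta}\leq\frac{H_K-\Gamma}{K-\Gamma}.
\]
Indeed, the right side is the mean of $1,\frac12,\dots,\frac1K$ with weights $1-\Gamma,1,\dots,1$, and the left side is what this mean becomes when the $\eta$ largest terms are removed.

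Next, Lemma~\ref{lem:lower} and $H_K-1\leq T_0$ give
\[
T_0<(1+\alpha T_0)T^*+T_1\leq(2+\alpha T_0)T^* .
\]
So we have both $1/T^*<2/T_0+\alpha$ and $1/T^*\leq1/T_1$. Average these with weights $1-\alpha$ and $\alpha$, and use $T_1\leq1$ and \eqref{eq:chord}:
\[
\frac1{T^*}\leq\frac{2(1-\alpha)}{T_0}+\alpha(1-\alpha)+\frac\alpha{T_1}\leq\frac{2(1-\alpha)}{T_0}+\frac{2\alpha}{T_1}\leq\frac2T .
\]
The first inequality is strict if $\alpha<1$, and the second is strict if $\alpha=1$. Hence $T<2T^*$, and Theorem~\ref{thm:main} is proved.

For Corollary~\ref{cor:large}, put $D:=1-\alpha+\alpha H_K$. By \eqref{eq:chord}, $DT\leq H_K$. By Lemma~\ref{lem:lower}, $DT^*>H_K-2$, which is positive for $K\geq4$. Dividing gives the corollary.

\section{Conclusions\label{sec:conclusions}}
The theorem of Zhang and Elia follows from one transmission recursion, one entropy comparison and a greedy choice of requests. The argument also shows that their delivery time is within a factor of 2 of the optimum for every $K$, and is asymptotically optimal as the number of users grows, even when coded placement is allowed.

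\section{Appendix\label{sec:appendix}}

\subsection{Proof of Lemma~\ref{lem:entropy}}
Let $e_k:=\ent(y_k\mid y_{[k-1]},U,\Hm)$, so that $g_k(U)$ is the mean of $e_1,\dots,e_k$. Each $e_k$ is at least $\ent(z_k)>0$. It suffices to show that
\begin{equation}\label{eq:goal}
e_1\leq(1+o(1))\log P,\qquad e_k\leq e_i+(\alpha+o(1))\log P\quad(i<k).
\end{equation}
Indeed, $g_k-g_{k-1}=(e_k-g_{k-1})/k$, and we can average the second bound over $i<k$.

Fix $i$ and put $U':=(U,y_{[i-1]},\hv_1,\dots,\hv_{i-1})$. For $k\geq i$, the pair $(\tilde\hv_k,z_k)$ is independent of $(\xv,U')$. Since the errors of different users are independent and conditioning reduces entropy,
\[
e_i=\ent(y_i\mid U',\hv_i),\qquad e_k\leq\ent(y_k\mid U',\hv_k)\quad(k\geq i).
\]
Draw $\xv'$ from the conditional law of $\xv$ given $U'$, independently of everything else given $U'$. Let $\E'$ denote the average over $\xv'$ alone, and define
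\[
d:=\|\xv-\xv'\|^2,\qquad \xi_k:=y_k-\hv_k^T\xv'=\hv_k^T(\xv-\xv')+z_k,\qquad\Phi:=-\E\log\E'\frac1{1+d}.
\]
By Jensen's inequality, $0\leq\Phi\leq\log(1+\E d)\leq\log(1+2P)$. We compare both entropies with $\Phi$.

\emph{Lower bound on $e_i$.} Let $\varphi$ be the $\mathcal{CN}(0,1)$ density. The conditional density of $y_i$ given $(U',\hv_i)$, evaluated at $y_i$, is $\E'\varphi(\xi_i)$. Given $(U',\xv,\xv')$, the variable $\xi_i$ is complex Gaussian with variance $1+\sigma^2d$, so its density is at most $1/(1+\sigma^2d)$. As $\varphi$ integrates to 1, the conditional mean of $\varphi(\xi_i)$ obeys the same bound. Jensen's inequality over $(\tilde\hv_i,z_i)$ gives
\begin{equation}\label{eq:low}
e_i=-\E\log\E'\varphi(\xi_i)\geq-\E\log\E'\frac1{1+\sigma^2d}\geq\Phi+\log\min\{1,\sigma^2\}=\Phi-(\alpha+o(1))\log P .
\end{equation}

\emph{Upper bound on $e_k$, for $k\geq i$.} For $\epsilon>0$, the function $\psi(u):=\frac\epsilon\pi(1+|u|^2)^{-1-\epsilon}$ is a probability density on $\C$, and so is $y\mapsto\E'\psi(y-\hv_k^T\xv')$. Relative entropy is nonnegative, so $e_k\leq-\E\log\E'\psi(\xi_k)$. By the Cauchy--Schwarz inequality,
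\[
1+|\xi_k|^2\leq(1+\|\hv_k\|^2+|z_k|^2)(1+d),
\]
and by Jensen's inequality, $\E'[(1+d)^{-1-\epsilon}]\geq(\E'[(1+d)^{-1}])^{1+\epsilon}$. Taking $\epsilon=1/\log P$, we get
\begin{equation}\label{eq:up}
e_k\leq\log\frac\pi\epsilon+(1+\epsilon)\Big(\Phi+\E\log(1+\|\hv_k\|^2+|z_k|^2)\Big)\leq\Phi+\log\log P+O(1),
\end{equation}
where the constant depends only on $\E\|\hv_k\|^2$.

For $i=k=1$, \eqref{eq:up} gives the first bound in \eqref{eq:goal}. For $i<k$, \eqref{eq:low} and \eqref{eq:up} together give the second. \hfill\IEEEQED

\end{document}
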